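# A short proof of the moment expansion for kernel regression quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mammen, Van Keilegom and Yu showed that the moments of a Nadaraya–Watson regression quantile match those of its Bahadur approximation more closely than the Bahadur remainder suggests. We give a short, self-contained proof. The two tails of a weighted quantile of $m$ observations come from one Fourier integral, evaluated at $\lambda=m^{-1/2}$ and at $\lambda=-m^{-1/2}$. The first correction therefore cancels without being computed. The proof removes the logarithmic factors and a special condition on the kernel, and its rates are optimal. We also deduce the limit theorem for the associated $L_2$ test without a uniform Bahadur representation, and correct some assertions in the original statements.

## 1. The theorem

### Setting

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. in $\mathbb R^d\times\mathbb R$. The law of $Y$ given $X$ may depend on $n$. Let $A\subset(0,1)$ be a compact interval, possibly a point. For $\alpha\in A$, let $m_\alpha(x)$ be the conditional $\alpha$-quantile of $Y$, and let $f_\alpha(e\mid x)$ be the conditional density of $\varepsilon_\alpha=Y-m_\alpha(X)$. For a bandwidth $h$, put
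$$\nu=nh^d,\qquad \delta=n^{-1/2}h^{-d/4}.$$
Fixed functions $\Delta_\alpha$ describe local alternatives of size $\delta$. The kernel is $K(y)=\prod_j k(y_j)$.

Positive constants $c,C$ may change between occurrences. All estimates are uniform in $x$ and $\alpha$, and $n$ is large. We assume:

- **(A1)** The support $\mathcal X$ of $X$ is compact and convex. On it, $c\le f_X\le C$ and $|\Delta_\alpha|\le C$.
- **(A2)** The density $f_\alpha(\cdot\mid x)$ is positive, and $f_\alpha(0\mid x)\ge c$. The density and its first two derivatives are bounded by $C$ on $[-c,c]$.
- **(A3)** $h\to0$ and $\nu\to\infty$. The function $k$ is a symmetric Lipschitz density with support $[-1,1]$, strictly increasing on $[-1,0]$.

These follow from assumptions (B1)–(B3) of Mammen, Van Keilegom and Yu [MVY], whose arXiv version we quote. When the law varies with $n$, their positivity assumption must be read uniformly, as in (A2). Otherwise $N(0,n^2)$ errors would violate their theorem.

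The *weighted $\alpha$-quantile* of numbers $y_i$ with weights $W_i$ is
$$\inf\Big\{t:\sum_i W_i(\mathbf 1\{y_i\le t\}-\alpha)\ge0\Big\},$$
the smallest minimizer of the weighted check loss.

Fix $x\in\mathcal X$ and $\alpha\in A$, and put $K_i=K((x-X_i)/h)$. The *window* $x+[-h,h]^d$ has probability $p$ and contains $N$ of the $X_i$. Let $r$ be the $\alpha$-quantile of the numbers $\varepsilon_{i,\alpha}+\delta\Delta_\alpha(X_i)$ with weights $K_i$. Truncate it by
$$\bar r=r\,\mathbf 1\{|r|\le\kappa\},\qquad \nu^{-1/2}(\log\nu)^3\le\kappa\le\nu^C,$$
with $\bar r=0$ if all weights vanish. In [MVY], $\kappa=L_n\nu^{-1/2}$, where $L_n$ denotes a sufficiently large power of $\log n$. This is covered, since there $\nu$ lies between a positive power of $\log n$ and $n$.

Put
$$Z_i=\varepsilon_{i,\alpha}+\delta\Delta_\alpha(X_i)-\mu,\qquad F_i(t)=P(Z_i\le t\mid X_i),$$
$$S(t)=\sum_iK_i(\mathbf 1\{Z_i\le t\}-\alpha),$$
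where $\mu$ is determined by $ES(0)=0$. The centred quantiles and the Bahadur approximations are
$$q=r-\mu,\qquad \bar q=\bar r-\mu,\qquad \tilde q=-\frac{S(0)}{\sum_iK_iF_i'(0)},\qquad \tilde r=\tilde q+\mu .$$
In [MVY], $\mu,\bar q,\tilde q$ are written $\Delta^h_\alpha,\bar r^{\Delta,-}_\alpha,\tilde r^{\Delta,-}_\alpha$.

**Theorem 1.** *Assume (A1)–(A3). Fix an integer $j\ge1$ and constants $0<C_1<C_2$. Uniformly in $x\in\mathcal X$, $\alpha\in A$ and $C_1\nu\le m\le C_2\nu$,*
$$E[\bar q^{\,j}-\tilde q^{\,j}\mid N=m]=O(\nu^{-\lfloor j/2\rfloor-1}),\tag{1}$$
$$E[\bar r^{2}-\tilde r^{2}\mid N=m]=O\big(\nu^{-2}+\|\Delta\|_\infty\,\delta/\nu\big).\tag{2}$$

### Previous results

Theorem 1 of [MVY] states four bounds. The first two are (1) for even and odd $j$, with an extra factor $L_n$. The fourth is (2) for $\Delta\equiv0$, again with a factor $L_n$.

The third bounds the left side of (2) by $O(L_n\delta/\nu)$. Since $(\nu\delta)^2=nh^{3d/2}$, this follows from (2) whenever $nh^{3d/2}\ge(\log n)^{-C}$ for some $C$. It is printed without that restriction, but it is false otherwise (Section 5). Thus Theorem 1 gives all four bounds for every bandwidth for which they hold.

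I know of no earlier proof other than that of [MVY]. For equal weights one can use exact beta-distribution formulas, as in Duttweiler [Du] and in recent work on panels [AHW, CW]. Those formulas do not apply to kernel weights. Ruckdeschel [R] expands the mean squared error of monotone location M-estimators. Franguridi, Gafarov and Wüthrich [FGW] compute the bias of the leading terms in a stochastic expansion of regression quantiles.

### What is new

The proof in [MVY] has three substantial parts, and none is needed here.

1. It adapts a higher-order Edgeworth theorem for densities [BR, Theorem 19.3] to triangular arrays. We use Fourier inversion and one Taylor expansion.
2. It checks that theorem's hypotheses by estimating repeated convolutions of singular densities, which requires a lower bound on $k'\circ k^{-1}$. We add or subtract a tiny exponential variable, and drop that condition.
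3. It expands the mean, variance and skewness of the score to exhibit a cancellation. For us the cancellation is the substitution $\lambda\mapsto-\lambda$.

In addition, integrating along $\operatorname{Re}z=1$ makes the errors decay exponentially in the tail variable. This removes the logarithms.

As in [MVY], we pass from the quantile to its monotone score and add the two tails. Inverting the moment generating function of a monotone score is classical [Da]. Parity is also the familiar reason for the extra accuracy of two-sided confidence intervals [H2].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats the other main result of [MVY], the limit theorem for the test.

## 2. Moments of a weighted quantile

In this section $(X_i,Z_i)$, $i\le m$, are i.i.d. copies of an arbitrary pair $(X,Z)$, the weight $W$ is a function of $X$, and $m$ is large. Put
$$F(t)=P(Z\le t\mid X),\qquad \xi(t)=W(\mathbf 1\{Z\le t\}-\alpha),\qquad S(t)=\sum_{i\le m}\xi_i(t).$$
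Let $q=\inf\{t:S(t)\ge0\}$ and $\tilde q=-S(0)/\sum_iW_iF_i'(0)$. Assume:

- **(H1)** $0<W\le C$ almost surely, $c\le\alpha\le1-c$, and $E\xi(0)=0$.
- **(H2)** $F(0)\ge c$, $F'(0)\ge c$, and $|F'|,|F''|,|F'''|\le C$ on $[-c,c]$.
- **(H3)** The law of $W$ dominates $c$ times Lebesgue measure on some interval of length $c$.

Then
$$a=E[WF'(0)],\qquad \sigma^2=E\xi(0)^2,\qquad \tau=\sigma/a$$
all lie between positive constants. Let $G$ be standard normal, and put $R=(\log m)^2$.

**Lemma 2.** *There is a function $\psi$ with $|\psi(u)|\le Ce^{-cu}$ such that, for $0\le u\le R$,*
$$\begin{aligned}
P(\sqrt m\,q>u)&=P(\tau G>u)+m^{-1/2}\psi(u)+O(m^{-1}e^{-cu}),\\
P(\sqrt m\,q\le-u)&=P(\tau G>u)-m^{-1/2}\psi(u)+O(m^{-1}e^{-cu}).
\end{aligned}$$

*Proof.* Put $U=-\lambda S(\lambda u)$. We have $q\le t$ if and only if $S(t)\ge0$. So the first probability is $P(U>0)$ with $\lambda=m^{-1/2}$, and the second is $P(U\ge0)$ with $\lambda=-m^{-1/2}$.

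Let $\mathcal E$ be an independent standard exponential variable. Both $P(U>0)$ and $P(U\ge0)$ lie between the two numbers $P(U+\eta\mathcal E>0)$, $\eta=\pm1/m$. It therefore suffices to prove, for all choices of signs,
$$P(U+\eta\mathcal E>0)=P(\tau G>u)+\lambda\psi(u)+O(m^{-1}e^{-cu}).\tag{3}$$

Write $z=1+\mathrm is$. If $Ee^{\Xi}<\infty$, then $\int e^{zy}P(\Xi>y)\,dy=Ee^{z\Xi}/z$. If this is integrable in $s$ and $\Xi$ has no atoms, Fourier inversion gives
$$P(\Xi>0)=\frac1{2\pi}\int_{\mathbb R} Ee^{z\Xi}\,\frac{ds}z.\tag{4}$$
Hence
$$P(U+\eta\mathcal E>0)=\frac1{2\pi}\int_{\mathbb R}\frac{M(\lambda u,\lambda z)^m}{z(1-\eta z)}\,ds,\tag{5}$$
where
$$M(t,\zeta)=Ee^{-\zeta\xi(t)}=E\Big[e^{\alpha\zeta W}\big\{1+(e^{-\zeta W}-1)F(t)\big\}\Big].$$
The integral converges absolutely because $|z(1-\eta z)|\ge s^2/m$.

*The range $|s|\le R$.* Expand $F$ to second order and the exponentials to third order. The remainder $O(|t|^3)$ of $F$ is multiplied by $e^{-\zeta W}-1=O(|\zeta|)$. There is no linear term, since $E\xi(0)=0$. Thus, near the origin,
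$$\log M(t,\zeta)=Q_2(t,\zeta)+Q_3(t,\zeta)+O\big((|t|+|\zeta|)^4\big),$$
where $Q_2(t,\zeta)=-at\zeta+\sigma^2\zeta^2/2$ and $Q_3$ is a homogeneous cubic with bounded coefficients. Since $m\lambda^2=1$ and $\lambda R^3\to0$,
$$\frac{M(\lambda u,\lambda z)^m}{1-\eta z}
=e^{Q_2(u,z)}\Big\{1+\lambda Q_3(u,z)+O\big(m^{-1}(u+|z|)^6\big)\Big\}.\tag{6}$$

We have $|e^{Q_2(u,z)}|\le Ce^{-au-\sigma^2s^2/2}$. So the error in (6) contributes $O(m^{-1}e^{-cu})$ to (5), and at the same cost we may integrate the two main terms over all of $\mathbb R$. By (4), the first gives $P(\sigma G-au>0)=P(\tau G>u)$. The second gives $\lambda\psi(u)$, where
$$\psi(u)=\frac1{2\pi}\int_{\mathbb R}Q_3(u,z)\,e^{Q_2(u,z)}\,\frac{ds}z=O(e^{-cu})$$
depends on neither $\lambda$ nor $\eta$.

*The range $|s|>R$.* Given $X$, we have $\xi(\lambda u)=(1-\alpha)W$ with probability $F(\lambda u)\ge c$. By (H3), the measure $e^{-\lambda y}P(\xi(\lambda u)\in dy)$ therefore dominates $c$ times Lebesgue measure on an interval $J$ of length $c$. Its total mass is $M(\lambda u,\lambda)\le C$. Since $|\int_Je^{\mathrm ivy}dy|\le|J|-c\min(v^2,1)$, splitting off this uniform part gives
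$$|M(\lambda u,\lambda z)|\le M(\lambda u,\lambda)\{1-c\min(s^2/m,1)\}.$$
By (6) at $s=0$, we have $M(\lambda u,\lambda)^m\le Ce^{-au}$. So this range contributes $O(me^{-au-cR^2})=O(m^{-1}e^{-au})$ to (5). This proves (3). ∎

**Proposition 3.** *Let $\bar q$ be a random variable with $|\bar q|\le m^C$ that equals $q$ whenever $\sqrt m|q|\le R$. For each fixed $j\ge1$, both $E\bar q^{\,j}$ and $E\tilde q^{\,j}$ equal*
$$m^{-j/2}\tau^jEG^j+O(m^{-\lfloor j/2\rfloor-1}).\tag{7}$$

*Proof. The quantile.* By Lemma 2, $P(\sqrt m|q|>R)\le Ce^{-cR}$, which is smaller than every power of $1/m$. We may therefore replace $\sqrt m\,\bar q$ by $\sqrt m\,q$ clipped to $[-R,R]$. The $j$th moment of the clipped variable is
$$\int_0^Rju^{j-1}\big\{P(\sqrt m\,q>u)+(-1)^jP(\sqrt m\,q\le-u)\big\}\,du.$$
For even $j$, the terms in $\psi$ cancel and leave $\tau^jEG^j+O(m^{-1})$. For odd $j$, the Gaussian terms cancel and leave $O(m^{-1/2})$. This is (7).

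*The Bahadur approximation.* Put
$$\ell_m=-\frac{S(0)}{ma},\qquad \rho=\frac1{ma}\sum_iW_iF_i'(0)-1.$$
Each is an average of bounded centred i.i.d. variables. When a product of $b$ such averages is expanded, a term has mean zero if some index occurs only once. The product therefore has mean $O(m^{-\lceil b/2\rceil})$.

For even $j$, the terms of $E\ell_m^j$ in which each index occurs exactly twice give $(j-1)!!\,\tau^jm^{-j/2}(1+O(m^{-1}))$. The other terms give $O(m^{-j/2-1})$. Thus $E\ell_m^j$ satisfies (7) for all $j$. Also $E\ell_m^j\rho=O(m^{-\lfloor j/2\rfloor-1})$, and $\ell_m,\rho$ are $O(m^{-1/2})$ in every $L^b$, $b<\infty$.

Now $|\tilde q|\le C$ and $\tilde q(1+\rho)=\ell_m$, so
$$\tilde q=\ell_m-\ell_m\rho+(\ell_m\rho^2-\tilde q\rho^3),$$
and the bracket is $O(m^{-3/2})$ in every $L^b$. Hölder's inequality gives
$$E\tilde q^{\,j}=E\ell_m^j-jE\ell_m^j\rho+O(m^{-j/2-1}),$$
which proves (7). ∎

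## 3. Proof of Theorem 1

Given $N=m$, the observations in the window are $m$ independent draws from the law conditioned on the window. We check (H1)–(H3) for this law, with $W=K((x-X)/h)$.

As a function of $\mu$, $ES(0)$ is continuous and strictly increasing. It is nonpositive at the infimum of $\delta\Delta_\alpha$ over the window and nonnegative at the supremum. So $\mu$ exists, is unique, and lies between these two values. In particular $|\mu|\le\delta\|\Delta\|_\infty$. Now (A2) gives
$$F_i(0)=\alpha+O(\delta),\qquad F_i'(0)=f_\alpha(0\mid X_i)+O(\delta).\tag{8}$$
Since $\delta\to0$, conditions (H1) and (H2) follow from (A2) and (A3).

For (H3), note that $\mathcal X$ contains a ball. By convexity it also contains the image of that ball under the homothety with centre $x$ and ratio $h/(2\operatorname{diam}\mathcal X)$. Hence $p\asymp h^d$, even at boundary points. Moreover, the conditional density of $(x-X)/h$ is at least $c$ on a cube $I\times I'\subset[-\frac12,\frac12]^d$ of fixed side, where $I\subset\mathbb R$ and $I'\subset\mathbb R^{d-1}$.

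By strict monotonicity of $k$ on each side of $0$, and by compactness, the intervals $K(I\times\{y'\})$, $y'\in I'$, have length at least $c$. Since $K$ is Lipschitz, we can shrink $I'$ to a smaller cube of fixed side so that they all contain one interval $J$ of length $c$. A Lipschitz map multiplies length by at most $C$. So, for Borel $B\subset J$,
$$\operatorname{Leb}\{y\in I:K(y,y')\in B\}\ge\operatorname{Leb}(B)/C.$$
Integrating over $y'\in I'$ proves (H3).

If $\sqrt m|q|\le R$, then $|r|\le R/\sqrt m+C\delta\le\kappa$, so $\bar q=q$. Also $|\bar q|\le\kappa+C\delta\le m^C$. Proposition 3 now gives (1). Finally, (2) follows from (1) and
$$\bar r^2-\tilde r^2=(\bar q^2-\tilde q^2)+2\mu(\bar q-\tilde q).\qquad∎$$

## 4. The test statistic

Suppose that $m_\alpha=m_{\alpha,\theta_0(\alpha)}+\delta\Delta_\alpha$ for a parametric family $m_{\alpha,\theta}$. Given an estimator $\hat\theta(\alpha)$, let $\hat r$ be the $\alpha$-quantile of the residuals $Y_i-m_{\alpha,\hat\theta(\alpha)}(X_i)$ with weights $K_i$. Let $\pi$ be Lebesgue measure on $A$, or unit mass if $A$ is a point. For a weight function $w$, write
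$$\langle g\rangle=\int_A\int_{\mathcal X}g(x,\alpha)\,w(x,\alpha)\,dx\,\pi(d\alpha),\qquad \hat T=\langle\hat r^2\rangle .$$
This covers both statistics of [MVY]. Put $f_\alpha(x)=f_\alpha(0\mid x)$ and $\vartheta=\hat\theta-\theta_0$. We add two assumptions.

- **(A4)** $\nu/\log n\to\infty$. The functions $f_X$ and $f_\alpha$ are uniformly Lipschitz in $x$. The functions $w$ and $\Delta$ are continuous in $(x,\alpha)$.
- **(A5)** $\sup_\alpha\|\vartheta(\alpha)\|=o_P(\min(\delta,h^{d/2}))$. For some $\gamma_\alpha(x)$ continuous in $(x,\alpha)$, and uniformly in $\alpha$ and $\|x'-x\|_\infty\le h$,
$$m_{\alpha,\hat\theta(\alpha)}(x')-m_{\alpha,\theta_0(\alpha)}(x')=\vartheta(\alpha)^\top\gamma_\alpha(x)+o_P(n^{-1/2}).$$

These follow from (B1)–(B5) of [MVY], taking the arbitrary logarithmic exponent in (B3) to be $1$. Indeed, (B4) gives the last expansion at $x'=x$, with $\gamma_\alpha$ Hölder of some order $\varkappa$. Assumption (B5) bounds $\sup\|\vartheta\|$ by each of $o_P(\delta)$, $o_P(h^{-\varkappa}n^{-1/2})$ and $O_P(\nu^{-1/4}h^{d/2})$.

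Let $K^{(j)}$ be the $j$-fold convolution of $K$. Define
$$v(x,\alpha)=\frac{\alpha(1-\alpha)\,EK_1^2}{(E[K_1f_\alpha(X_1)])^2},\qquad B_h=h^{d/2}\langle v\rangle,$$
$$V=2K^{(4)}(0)\iint(\alpha\wedge\beta-\alpha\beta)^2\int_{\mathcal X}\frac{w(x,\alpha)w(x,\beta)}{f_X(x)^2f_\alpha(x)^2f_\beta(x)^2}\,dx\,\pi(d\alpha)\pi(d\beta).$$
If $f_\alpha(x)$ varies with $n$, we assume that it converges pointwise and use its limit in $V$. Some such convention is needed for a limiting variance to be defined.

**Theorem 4.** *Assume (A1)–(A5), and take $\kappa=1$. Then*
$$nh^{d/2}\big(\hat T-E\langle\bar r^2\rangle\big)\xrightarrow{d}N(0,V).\tag{9}$$
*If also $nh^{3d/2}\to\infty$, then*
$$nh^{d/2}\hat T-B_h\xrightarrow{d}N(\langle\Delta^2\rangle,V).\tag{10}$$

Statement (10) is Theorem 2 of [MVY], without the logarithm in their condition on $nh^{3d/2}$, and with three corrections.

- **Bandwidth.** They omit the condition $nh^{3d/2}\to\infty$ when $\Delta\equiv0$. It is needed there too (Example 1). Statement (9) covers the remaining bandwidths.
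- **Centring.** They use $B_h^0=h^{-d/2}K^{(2)}(0)\langle\alpha(1-\alpha)/(f_Xf_\alpha^2)\rangle$. Lipschitz continuity, and the volume $O(h)$ of the boundary layer, give $B_h=B_h^0+O(h^{1-d/2})$. So $B_h^0$ is valid for $d=1$. It can fail for every $d\ge2$ (Example 2).
- **Variance.** Their formula for one level has the factor $4$ in place of $2$. Their formula for an interval has $f_\alpha^4$ in place of $f_\alpha^2f_\beta^2$.

### Two tools

We use Hall's central limit theorem [H1, Theorem 1]. Let $O_i$ be i.i.d., and let $H_{ij}=H_n(O_i,O_j)$ be symmetric and square integrable, with $E[H_{12}\mid O_1]=0$. Put $\Gamma=E[H_{13}H_{23}\mid O_1,O_2]$. If
$$\frac{E\Gamma^2+n^{-1}EH_{12}^4}{(EH_{12}^2)^2}\to0,\tag{11}$$
then $\sum_{i<j}H_{ij}$, divided by its standard deviation, converges in law to $N(0,1)$. Our observations can be given a fixed law by writing $Y_i$ as a function of $X_i$ and an independent uniform variable.

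Call a statistic $g(x)$ *local* if it is unchanged when an observation outside the window at $x$ is replaced by another one outside that window. The next proof is a case of the tensorization of maximal correlation [W].

**Lemma 5.** *If $g$ is local, then $\operatorname{Var}\int_{\mathcal X}g(x)\,dx\le Ch^d\sup_xEg(x)^2$.*

*Proof.* The pairs $(x,x')$ with overlapping windows have measure $O(h^d)$. It remains to bound the covariance for disjoint windows.

Let $\phi,\phi'$ be centred functions of one observation, equal to constants $\phi_0,\phi_0'$ outside the respective windows. Then $(\phi-\phi_0)(\phi'-\phi_0')=0$, so $E\phi\phi'=-\phi_0\phi_0'$. By Cauchy–Schwarz,
$$\phi_0^2=(E[\phi-\phi_0])^2\le p\,(E\phi^2+\phi_0^2),$$
and likewise for $\phi'$. Hence $|E\phi\phi'|\le Ch^d(E\phi^2+E\phi'^2)$.

Now reveal the observations one at a time. Given the first $i-1$, the $i$th martingale differences of $g(x)$ and $g(x')$ form such a pair. Summing over $i$ gives
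$$|\operatorname{Cov}(g(x),g(x'))|\le Ch^d\{\operatorname{Var}g(x)+\operatorname{Var}g(x')\}.\qquad∎$$

### Proof of Theorem 4

Note that $\delta^2=(nh^{d/2})^{-1}=h^{d/2}/\nu$. The quantities $a,\sigma,\tau$ refer to the law conditioned on the window.

**Step 1: moments.** The count $N$ is binomial with mean $np\asymp\nu$, so $P(|N-np|>np/2)\le2e^{-c\nu}$. Outside this event,
$$N^{-1}=(np)^{-1}-(N-np)(np)^{-2}+O\big((N-np)^2\nu^{-3}\big).$$
Since $\bar q$ is bounded, averaging (7) over $N$ gives
$$E\bar q=O(\nu^{-1}),\qquad E\bar q^2=\frac{\tau^2}{np}+O(\nu^{-2}),\qquad E\bar q^6=O(\nu^{-3}).\tag{12}$$
By (8), $\tau^2/p=v(1+O(\delta))$. Therefore
$$E\bar r^2=\mu^2+v/n+O(\delta/\nu+\nu^{-2}).$$
The bounds on $\mu$ in Section 3 show that $\mu/\delta\to\Delta_\alpha(x)$ uniformly. If $(\nu\delta)^2=nh^{3d/2}\to\infty$, we obtain $\delta^{-2}E\langle\bar r^2\rangle=B_h+\langle\Delta^2\rangle+o(1)$. So it suffices to prove (9).

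**Step 2: linearization.** Put $\ell=-S(0)/(npa)$. Expanding the sixth power gives $E\ell^6=O(\nu^{-3})$.

We use Ghosh's argument [G]. The increment $S(t)-S(0)$ has mean $np\{at+O(t^2)\}$ and variance $O(\nu|t|)$. Thus, for fixed $u$,
$$\frac{\sqrt\nu}{npa}\,S(u/\sqrt\nu)=u-\sqrt\nu\,\ell+o_P(1).$$
Apply this on a fine finite grid in a large interval. Since $S$ is monotone and $\sqrt\nu\,\ell$ is tight, it follows that $\sqrt\nu(q-\ell)\to0$ in probability. The probability bounds are uniform in $(x,\alpha)$.

As $\mu=o(\nu^{-1/2})$, the same holds with $\bar r$ in place of $q$. The sixth-moment bounds improve this to $\|\bar r-\ell\|_4=o(\nu^{-1/2})$. Hence $\|\bar r^2-\ell^2\|_2=o(\nu^{-1})$, and Lemma 5 gives
$$\operatorname{Var}\langle\bar r^2-\ell^2\rangle=o(h^d\nu^{-2})=o(\delta^4).\tag{13}$$

**Step 3: the quadratic form.** This step is as in mean regression [HM]. Write $\ell=\nu^{-1}\sum_i\chi_i$, where the variables
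$$\chi_i=-\frac{h^d}{pa}K_i(\mathbf 1\{Z_i\le0\}-\alpha)$$
are bounded and centred. With $H_{ij}=h^{-d}\langle\chi_i\chi_j\rangle$,
$$\delta^{-2}\langle\ell^2\rangle=\delta^2\sum_{i,j}H_{ij},\qquad |H_{ij}|\le C\,\mathbf 1\{\|X_i-X_j\|_\infty\le2h\}.$$
The diagonal part has variance $O(n\delta^4)=O(1/\nu)$. The off-diagonal part is degenerate, with variance $(2+o(1))h^{-d}EH_{12}^2$. Moreover,
$$h^{-d}EH_{12}^2=\int\big\{h^{-d}E[\chi_1(x,\alpha)\chi_1(x+hy,\beta)]\big\}^2w(x,\alpha)w(x+hy,\beta)\,dy\,dx\,\pi(d\alpha)\pi(d\beta),$$
where $x$ and $x+hy$ range over $\mathcal X$.

The expression in braces is bounded and vanishes for $\|y\|_\infty>2$. Given $X_1$, the two events occurring in it are nested, with probabilities $\alpha+O(\delta)$ and $\beta+O(\delta)$. For interior $x$, it therefore converges to
$$\frac{K^{(2)}(y)\,(\alpha\wedge\beta-\alpha\beta)}{f_X(x)f_\alpha(x)f_\beta(x)}.$$
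Since $\int(K^{(2)})^2=K^{(4)}(0)$, dominated convergence gives $2h^{-d}EH_{12}^2\to V$.

The bound on $H_{ij}$ gives $EH_{12}^4=O(h^d)$ and $E\Gamma^2=O(h^{3d})$. If $V>0$, the ratio in (11) is $O(h^d+1/\nu)$, so Hall's theorem applies. If $V=0$, Chebyshev's inequality suffices. Together with (13), this proves (9) with $\langle\bar r^2\rangle$ in place of $\hat T$.

**Step 4: removing the truncation.** By (A2), there is $c_0>0$ with $P(\varepsilon_\alpha\le\frac12\mid X)\ge\alpha+2c_0$. Cut $A$ into finitely many intervals $[\alpha',\alpha'']$ of length at most $c_0$. Since $\varepsilon_\alpha$ decreases in $\alpha$, on each of them
$$\sum_iK_i\big(\mathbf 1\{\varepsilon_{i,\alpha}\le\tfrac12\}-\alpha\big)\ge\sum_iK_i\big(\mathbf 1\{\varepsilon_{i,\alpha'}\le\tfrac12\}-\alpha''\big).$$
The right side has bounded summands, mean at least $c\nu$, and variance $O(\nu)$. It is $Cn/h$-Lipschitz in $x$. By Bernstein's inequality on a net of mesh $h/n$, it is positive for all $x$ with probability at least $1-n^Ce^{-c\nu}\to1$.

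In the same way, the sum at $-\frac12$ is negative for all $(x,\alpha)$ with probability tending to one. On these events $|r|\le\frac12+C\delta$, so $r=\bar r$ everywhere.

**Step 5: the estimated parameter.** A weighted quantile is monotone in the data and commutes with translations. So (A5) and Step 4 give, uniformly,
$$\hat r=\bar r-\vartheta^\top\gamma+o_P(n^{-1/2}).$$
We have $E|\bar r|=O(\nu^{-1/2})$, $\nu^{-1/2}n^{-1/2}=\delta^2$ and $\sup\|\vartheta\|=o_P(\delta)$. It follows that
$$\hat T=\langle\bar r^2\rangle-2\int_A\vartheta(\alpha)^\top\Big(\int_{\mathcal X}\bar r\,\gamma\,w\,dx\Big)\pi(d\alpha)+o_P(\delta^2).$$
By (12) and Lemma 5, each coordinate of the inner integral has mean $O(\delta+1/\nu)$ and variance $O(1/n)=O(\delta^2)$. The middle term is therefore
$$o_P(\min(\delta,h^{d/2}))\cdot O_P(\delta+1/\nu)=o_P(\delta^2).$$
This proves (9). ∎

## 5. Sharpness and the need for the corrections

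Let $X$ be uniform on $[0,1]^d$, with $A=\{\frac12\}$, $w=1$ and $\Delta$ constant. Let the parametric family contain only the zero function, and let the errors be independent of $X$. Take any kernel allowed in [MVY].

**Example 1.** Compare standard normal errors $\varepsilon$ with the errors $\varphi(\varepsilon)$, where $\varphi(t)=t+t^2+t^3$. Since $\varphi'\ge2/3$, both models satisfy all the assumptions above and those of [MVY]. The errors have the same signs and the same density at zero. So the two models have the same $\tilde q$, $B_h$, $B_h^0$ and $V$. Their centred quantiles are $q$ and $\varphi(q)$.

Condition on $N=m\asymp\nu$, and put $q_*=q\,\mathbf 1\{\sqrt m|q|\le R\}$. The weights have no atoms, so the weighted median is almost surely unique and $q_*$ is symmetric. Up to errors smaller than every power of $1/m$, the $j$th moments of $\bar q$ in the two models are $Eq_*^j$ and $E\varphi(q_*)^j$.

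The polynomial $\varphi(t)^j-t^j$ has nonnegative coefficients, and those of $t^{j+1}$ and $t^{j+2}$ are at least $1$. By symmetry and Proposition 3,
$$E\varphi(q_*)^j-Eq_*^j\ \ge\ Eq_*^{2\lfloor j/2\rfloor+2}\ \ge\ c\,m^{-\lfloor j/2\rfloor-1}.$$
This has three consequences.

1. The rate in (1) cannot be improved for any $j$.
2. If the left side of (2) is $O(L_n\delta/\nu)$ in both models, then $\nu^{-2}=O(L_n\delta/\nu)$. This forces $nh^{3d/2}\ge cL_n^{-2}$.
3. For $\Delta=0$, the two values of $nh^{d/2}E\langle\bar r^2\rangle$ differ by at least $c/(nh^{3d/2})$. By (9), a common centring cannot give both statistics a centred normal limit unless $nh^{3d/2}\to\infty$.

**Example 2.** Take standard normal errors and $h<\frac12$. A coordinate of $x$ at distance $th$ from $\{0,1\}$, with $0\le t<1$, multiplies the interior value of $v$ by
$$\omega(t)=\frac{\int_{-t}^1k^2}{\big(\int_{-t}^1k\big)^2\int_{-1}^1k^2}.$$
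Since $k$ is symmetric and decreases on $[0,1]$, we have $\int_t^1k^2\le\int_t^1k\cdot\int_{-1}^1k^2$. Hence $\omega(t)\ge1/\int_{-t}^1k>1$. Therefore
$$B_h=B_h^0\Big(1+2h\int_0^1(\omega(t)-1)\,dt\Big)^d,\qquad B_h-B_h^0\asymp h^{1-d/2}.$$
So $B_h^0$ cannot replace $B_h$ in (10) when $d\ge2$.
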